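\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Optimal Kolmogorov and Wasserstein rates in Variance-Gamma approximation}
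\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The statistic $(mn)^{-1/2}\sum_{i,j,k=1}^{m,n,r}X_{ik}Y_{jk}$, formed from independent standardised random variables, has a Variance-Gamma limit. Gaunt bounded the error by a quantity of order $r^{1/2}(m^{-1}+n^{-1})$, assuming six moments and three bounded derivatives of the test function. In this paper we assume four moments and find the exact worst-case order of both the Kolmogorov and the Wasserstein distance, for all $m$, $n$ and $r$. When $m=n$, the Kolmogorov rate is $n^{-1/2}$ for $r=1$, $n^{-1}\log n$ for $r=2$ and $r^{-1/2}n^{-1}$ for $r\geq3$. The Wasserstein rate is $n^{-3/4}$ for $r=1$ and $n^{-1}$, uniformly in $r$, for $r\geq2$. The main tool is a weak-type estimate for the first frequency at which the characteristic function of a randomly weighted sum becomes large again. We finish with an application to binary sequence comparison.
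\end{abstract}

\noindent\textbf{Keywords:} Variance-Gamma approximation, rates of convergence, quadratic forms, characteristic functions

\noindent\textbf{AMS 2020 Subject Classification:} 60F05, 60E10

\section{Introduction}

In 2014, Gaunt \cite{gaunt vg} developed Stein's method for the Variance-Gamma distributions and applied it to the statistic
\begin{equation}\label{Wr}
W_r=\frac{1}{\sqrt{mn}}\sum_{i,j,k=1}^{m,n,r}X_{ik}Y_{jk}=\sum_{k=1}^r\bigg(\frac1{\sqrt m}\sum_{i=1}^mX_{ik}\bigg)\bigg(\frac1{\sqrt n}\sum_{j=1}^nY_{jk}\bigg).
\end{equation}
Here the $X_{ik}$ are copies of $X$, the $Y_{jk}$ are copies of $Y$, and all these variables are independent with zero mean and unit variance. As $m,n\to\infty$, $W_r$ converges in distribution to a Variance-Gamma random variable $Z_r\sim\mathrm{VG}_1(r,0,1,0)$. Theorems 4.1 and 4.9 of \cite{gaunt vg} give an explicit bound of order $r^{1/2}(m^{-1}+n^{-1})$ for $|\E h(W_r)-\E h(Z_r)|$, when $X$ and $Y$ have six moments and $h\in C_b^3(\R)$. It was suggested there that the rate for non-smooth $h$ would be $m^{-1/2}+n^{-1/2}$.

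Since then, the bounds for the solution of the Stein equation have been improved \cite{dgv,gaunt I,gaunt factors}, and a Wasserstein bound of order $m^{-1/2}+n^{-1/2}$ has been obtained in this setting \cite{gaunt I}. The faster rate has been extended to general even functions of independent sums \cite{gaunt normal,gs}, again for smooth test functions.

A separate line of work concerns the central limit theorem for quadratic forms. Following Esseen \cite{esseen} and Bentkus and G\"otze \cite{bg96,bg97}, G\"otze and Zaitsev \cite{gz} proved a Kolmogorov bound of order $n^{-1}$ for every non-degenerate quadratic form in dimension $d\geq5$, under a fourth moment condition. Their theorem allows dependent coordinates. It covers $W_r$ when $m=n$ and $r\geq3$, with a constant that depends on $r$ in an unspecified way. For Euclidean balls, the dependence on the dimension was recently determined by Naumov et al.\ \cite{nssu}, in dimension at least six. The cases $r=1$ and $r=2$ correspond to $d=2$ and $d=4$, and \cite{gz} records the precise rates for $2\leq d\leq4$ as an open problem.

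In this paper we determine the rates for $W_r$ in all cases. We use the Kolmogorov and Wasserstein distances
\[
\dK(U,V)=\sup_{x}|\Prob(U\leq x)-\Prob(V\leq x)|,\qquad \dW(U,V)=\sup_{\|h'\|\leq1}|\E h(U)-\E h(V)|,
\]
where $\|\cdot\|$ is the supremum norm. By symmetry we may suppose that $m\leq n$. Define
\[
\mathcal K_{m,n,r}=\begin{cases}\dfrac1{\sqrt m},&r=1,\\[10pt] \dfrac1m+\dfrac{\log(em)}{\sqrt{mn}},&r=2,\\[10pt] \dfrac1{rm}+\dfrac1{\sqrt{rmn}},&r\geq3,\end{cases}
\qquad\quad
\mathcal W_{m,n,r}=\begin{cases}\dfrac1m+\dfrac1{m^{1/4}n^{1/2}},&r=1,\\[10pt] \dfrac1{m\sqrt r}+\dfrac1{\sqrt{mn}},&r\geq2.\end{cases}
\]

\begin{theorem}\label{main}
There are absolute constants $C,c>0$ such that the following hold for all $1\leq m\leq n$ and $r\geq1$. Let $\beta=\max\{\E X^4,\E Y^4\}$.

(i) We have $\dK(W_r,Z_r)\leq C\beta\,\mathcal K_{m,n,r}$ and $\dW(W_r,Z_r)\leq C\beta\,\mathcal W_{m,n,r}$.

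(ii) If $h'$ and $h''$ are bounded, then $|\E h(W_1)-\E h(Z_1)|\leq C\beta(\|h'\|+\|h''\|)/m$.

(iii) The bounds in (i) are of optimal order. Taking suprema over all laws of $X$ and $Y$ with $\beta\leq2$,
\[
\sup\dK(W_r,Z_r)\geq c\,\mathcal K_{m,n,r}\qquad\text{and}\qquad\sup\dW(W_r,Z_r)\geq c\,\mathcal W_{m,n,r}.
\]
\end{theorem}

Thus, for $r\geq2$, the bound of order $m^{-1}+n^{-1}$ holds for all Lipschitz test functions, under four moments and without the factor $r^{1/2}$. For $r=1$ it fails for Lipschitz test functions, but two derivatives suffice. The case $r=2$ gives the sharp Kolmogorov rate $n^{-1}\log n$ for a quadratic form in four independent coordinates. Two of the upper bounds are not new: the Kolmogorov bound for $r=1$ is immediate from the Berry--Esseen theorem, and the one for fixed $r\geq3$ and $m=n$ is due to \cite{gz}. Unlike \cite{gaunt vg}, we do not compute numerical constants.

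We use characteristic functions rather than Stein's method. Conditionally on the $X_{ik}$, the statistic $W_2$ is a weighted sum of the $Y_{jk}$. The error in its Edgeworth approximation is controlled by the first frequency at which its characteristic function becomes large again, which we call the first resonance. This quantity is a relative of the least common denominator of Rudelson and Vershynin \cite{rv} and of the arithmetic condition used by Klartag and Sodin \cite{ks} for weighted sums. The subadditivity on which we rely is classical in the study of concentration functions; see Hal\'asz \cite{halasz}. Our key step, Lemma \ref{cone}, is a sharp bound for the distribution of the first resonance. The lower bound $m^{-1/4}n^{-1/2}$ is modelled on Vorono\"{\i}'s formula and the moment method for the Dirichlet divisor problem (see Tsang \cite{tsang}).

The paper is organised as follows. Section 2 describes the limit law and the class of sums that we consider. Section 3 contains the estimates for characteristic functions. In Section 4 we prove Theorem \ref{main}, with upper bounds that allow non-identically distributed summands, and apply it to binary sequence comparison. Two routine lemmas are proved in Appendix A, and Appendix B lists the standard inequalities that we use.

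\section{The limit distribution and the class of sums}

Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line. The letters $G,G',G_1,G_2$ denote standard normal variables, independent of each other and of everything else, with density $\phi$ and distribution function $\Phi$. We write $f_U$ for the characteristic function of $U$.

The random variable $Z_r$ is distributed as a sum of $r$ independent copies of $GG'$ (\cite{gaunt vg}, Proposition 1.2). Its characteristic function is therefore $\psi_0^r$, where
\[
\psi_0(t)=(1+t^2)^{-1/2}.
\]
By Fourier inversion, its density $p_r$ satisfies
\begin{equation}\label{dens}
\|p_r\|\leq Cr^{-1/2},\qquad r\geq2.
\end{equation}

\begin{definition}
For $\delta>0$, we write $S\in\cS(\delta)$ if $S=\sum_j\xi_j$ is a finite sum of independent random variables with
\[
\E\xi_j=0,\qquad\sum_j\E\xi_j^2=1,\qquad\sum_j\E\xi_j^4\leq\delta^2.
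\]
We regard the representation and the value of $\delta$ as fixed, and set $\kappa_S=\E S^3$.
\end{definition}

If $S\in\cS(\delta)$, then $|\kappa_S|\leq\sum_j\E|\xi_j|^3\leq\delta$ and $\E S^4\leq3+\delta^2$. Also, $G\in\cS(\delta)$ for every $\delta>0$.

From now on, $0<\eps\leq\delta$, and $S\in\cS(\delta)$ and $T\in\cS(\eps)$ are independent. We let $W_r=\sum_{k=1}^rS_kT_k$, where the $(S_k,T_k)$ are independent copies of $(S,T)$. The statistic (\ref{Wr}) is of this form, with
\begin{equation}\label{deltaeps}
\delta^2=\beta/m,\qquad\eps^2=\beta/n.
\end{equation}

\section{Estimates for characteristic functions}

\subsection{A single sum}

For $S=\sum_j\xi_j\in\cS(\delta)$, define
\begin{gather*}
D_S(u)=\Big(\sum_j\big(1-|f_{\xi_j}(u)|^2\big)\Big)^{1/2},\qquad b_S(u)=e^{-D_S(u)^2/4}\,\mathbf 1(|u|>1/\delta),\\
R_S(u)=f_S(u)-e^{-u^2/2}\big(1+\tfrac16\kappa_S(\ii u)^3\big).
\end{gather*}
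For $T\in\cS(\eps)$, the threshold in $b_T$ is $1/\eps$. The next two lemmas are proved in Appendix A.

\begin{lemma}\label{basic}
Let $S\in\cS(\delta)$ and $D=D_S$.

(i) The function $D$ is continuous, even and subadditive, and $D(u)\leq|u|$. If $|u|\leq1/\delta$, then $D(u)^2\geq2u^2/3$.

(ii) Every closed interval $I$ of length at most $1/\delta$ contains a point $u_I$ such that $D(u)\geq|u-u_I|/3$ for all $u\in I$.

(iii) We have $|f_S|\leq e^{-D^2/2}$. If $\delta\leq1$, then $|f_S^{(k)}|\leq Ce^{-D^2/4}$ for $0\leq k\leq4$.

(iv) If $\delta\leq1$, then $\E[(1+S^4)e^{-(tS-a)^2/36}]\leq C(t^{-1}+\delta)$ for all $t>0$ and $a\in\R$.
\end{lemma}

\begin{lemma}\label{edge}
Let $S\in\cS(\delta)$ with $\delta\leq1$. Then, for $k=0,1$ and all $u\in\R$,
\[
|R_S^{(k)}(u)|\leq C\delta^2|u|^{4-k}e^{-u^2/8}+Cb_S(u)\leq C\delta^2|u|^{4-k}.
\]
\end{lemma}

\subsection{The first resonance}

For $S\in\cS(\delta)$, let
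\[
\eta(S)=\sup_{u\geq1/\delta}u^{-1}e^{-D_S(u)^2/64}\in(0,\delta].
\]
One may think of $1/\eta(S)$ as the first frequency beyond $1/\delta$ at which $|f_S|$ is of order one.

\begin{lemma}\label{reson}
Let $S\in\cS(\delta)$ with $\delta\leq1$, and let $\eta=\eta(S)$. Then, for $U>0$,
\begin{equation}\label{bint}
\int_0^U\frac{b_S(u)}u\dd u\leq C\eta\log(e+U\eta),\qquad\int_0^\infty\frac{b_S(u)}{u^2}\dd u\leq C\eta^2.
\end{equation}
Moreover,
\begin{equation}\label{BEres}
\sup_x\big|\Prob(S\leq x)-\Phi(x)+\tfrac16\kappa_S\Phi'''(x)\big|\leq C(\delta^2+\eta).
\end{equation}
\end{lemma}

\begin{proof}
For an integer $\lambda\geq1$, let $A_\lambda=\{u>1/\delta:D_S(u)\leq\lambda\}$ and $L=e^{-\lambda^2/16}/\eta$. By the definition of $\eta$, any $u\geq1/\delta$ with $D_S(u)\leq2\lambda$ satisfies $u\geq L$. In particular, $A_\lambda$ does not meet $[0,L)$.

Suppose that $u,u'\in A_\lambda$ and $|u-u'|<L$. Since $D_S(u-u')\leq2\lambda$, we must have $|u-u'|<1/\delta$, and then $|u-u'|\leq3\lambda$ by Lemma \ref{basic}(i). Hence $A_\lambda$ meets each interval $[jL,(j+1)L)$, $j\geq1$, in a set of measure at most $3\lambda$. It follows that
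\[
\int_{A_\lambda\cap[0,U]}\frac{\mathrm du}u\leq\frac{C\lambda}L\log\Big(e+\frac UL\Big),\qquad\int_{A_\lambda}\frac{\mathrm du}{u^2}\leq\frac{C\lambda}{L^2}.
\]
As $b_S\leq\sum_{\lambda\geq1}e^{-(\lambda-1)^2/4}\mathbf 1_{A_\lambda}$ on $(0,\infty)$, summing over $\lambda$ gives (\ref{bint}).

For (\ref{BEres}), apply the smoothing inequality (\ref{smooth}) with $\tau=1/\eta$. By Lemma \ref{edge} and (\ref{bint}), we have $\int_0^{1/\eta}|R_S(u)|u^{-1}\dd u\leq C(\delta^2+\eta)$.
\end{proof}

For the rest of Section 3 we assume that $\eps\leq\delta\leq1$. Let $\bS=(S_1,S_2)$ and $\bT=(T_1,T_2)$. For $v\in\R^2$, put $\bD_T(v)=(D_T(v_1)^2+D_T(v_2)^2)^{1/2}$, and define $\bD_S$ similarly. If $\theta\in\R^2$ is a unit vector, then $\theta\cdot\bT\in\cS(\eps)$ and $D_{\theta\cdot\bT}(u)=\bD_T(u\theta)$. We abbreviate $b_\theta=b_{\theta\cdot\bT}$ and $\eta_\theta=\eta(\theta\cdot\bT)$.

On the event $\bS\neq0$, let $\Theta=\bS/|\bS|$ and $\eta_*=\eta_\Theta$. On the event $\bS=0$, let $\eta_*=0$. Thus $0\leq\eta_*\leq\eps$. We shall need the weighted measure
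\[
Q(A)=\E[\omega(\bS)\mathbf 1_A],\qquad\omega(s)=(1+|s_1|)(1+|s_2|)(1+|s|).
\]
It dominates $\Prob$ and has total mass at most $C$.

\begin{lemma}\label{cone}
For all $y>0$, we have $Q(\eta_*>y)\leq C\delta\eps/y$.
\end{lemma}

\begin{proof}
For $\lambda,H\geq1$, let $\Gamma(\lambda,H)$ be the set of unit vectors $\theta$ such that $\bD_T(u\theta)\leq\lambda$ for some $u\in[H/\eps,2H/\eps]$. We shall prove that
\begin{equation}\label{coneclaim}
Q(\Theta\in\Gamma(\lambda,H))\leq C\lambda H\delta.
\end{equation}
If $\eta_\theta>y$, then $\theta\in\Gamma(\lambda,H)$ for some integer $\lambda\geq1$ and some $H\in\{1,2,4,\ldots\}$ with $H\leq\eps e^{-(\lambda-1)^2/64}/y$. The lemma therefore follows on summing (\ref{coneclaim}) over $H$ and $\lambda$.

\emph{Step 1: covering by arcs.} Let $w=\delta/H\leq1$. Divide the unit circle into $\lceil2\pi/w\rceil$ equal arcs, with midpoints $\theta_j$. Their common length lies between $w/2$ and $w$.

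By Lemma \ref{basic}(ii), every axis-parallel square of side $1/\eps$ meets $\{\bD_T\leq\lambda\}$ in a set of diameter at most $6\lambda$. So the set
\[
\{v:H/\eps\leq|v|\leq2H/\eps,\ \bD_T(v)\leq\lambda\}
\]
is a union of at most $CH^2$ sets of diameter at most $6\lambda$. The radial projection of each of them onto the unit circle has diameter at most $6\lambda\eps/H\leq6\lambda w$. Hence $\Gamma(\lambda,H)$ is covered by the arcs with indices in a set $\mathcal A$, where $|\mathcal A|\leq C\lambda H^2$.

\emph{Step 2: the measure of one arc.} Let $\nu(\mathrm ds)=(1+s_1^4)(1+s_2^4)\Prob(\bS\in\mathrm ds)$. By Lemma \ref{basic}(iii), its Fourier transform satisfies $|\hat\nu|\leq Ce^{-\bD_S^2/4}$. Note also that
\[
\omega(s)\leq C(1+|s|)^{-2}(1+s_1^4)(1+s_2^4).
\]
Let $\theta_j^\perp$ be a unit vector orthogonal to $\theta_j$. If $\Theta$ lies in the $j$-th arc, then $|\theta_j^\perp\cdot\bS|\leq w|\bS|$. Splitting according to the size of $|\bS|$ and using (\ref{conc}), we obtain
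\begin{equation}\label{onearc}
Q(\Theta\in\text{arc }j)\leq C\sum_{l\geq0}4^{-l}\nu\{|\theta_j^\perp\cdot s|\leq2^lw\}\leq Cw\int_{|u|\leq1/w}e^{-\bD_S(u\theta_j^\perp)^2/4}\dd u.
\end{equation}

\emph{Step 3: summing over the arcs.} By Lemma \ref{basic}(i), the range $|u|\leq1/\delta$ contributes at most $C$ to each integral in (\ref{onearc}).

For the remaining range, tile the plane by axis-parallel squares of side $1/(2\delta)$, and consider the squares $\Pi$ that meet the annulus $1/\delta\leq|v|\leq1/w$. By Lemma \ref{basic}(ii), each contains a point $v_\Pi$ such that $\bD_S(v)\geq|v-v_\Pi|/3$ on $\Pi$. We have $c/\delta\leq|v_\Pi|\leq2/w$. The integral of $e^{-\bD_S^2/4}$ along the part of the line $\R\theta_j^\perp$ inside $\Pi$ is at most $Ce^{-(v_\Pi\cdot\theta_j)^2/36}$. Since the $\theta_j$ are spaced at least $w/2$ apart,
\[
\sum_je^{-(v_\Pi\cdot\theta_j)^2/36}\leq C\Big(1+\frac1{w|v_\Pi|}\Big)\leq\frac C{w|v_\Pi|}.
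\]
For $k\geq1$, at most $Ck^2$ of the points $v_\Pi$ satisfy $|v_\Pi|\leq k/\delta$, and so $\sum_\Pi|v_\Pi|^{-1}\leq C\delta H$. Summing (\ref{onearc}) over $j\in\mathcal A$ now gives
\[
Q(\Theta\in\Gamma(\lambda,H))\leq Cw\big(|\mathcal A|+\delta H/w\big)\leq C\lambda H\delta,
\]
as required.
\end{proof}

\subsection{The product of two sums}

Let
\[
\psi(t)=\E e^{\ii tST},\qquad\psi_1(t)=\E e^{\ii tSG}=\E e^{-t^2S^2/2},\qquad\Delta=\psi-\psi_0,
\]
and let $B(t)=\E[(1+|S|)b_T(tS)]$. By conjugate symmetry it suffices to consider $t\geq0$.

\begin{lemma}\label{point}
Let $\eps\leq\delta\leq1$ and $k\in\{0,1\}$.

(i) For $t\geq0$,
\[
|(\psi-\psi_1)^{(k)}(t)|\leq C(\delta\eps t^{3-k}+\eps^2t^{4-k}),\qquad|(\psi_1-\psi_0)^{(k)}(t)|\leq C\delta^2t^{4-k}.
\]

(ii) For $t\geq1$, we have $|(\psi-\psi_1)^{(k)}(t)|\leq C(\delta\eps+B(t))$.

(iii) For $1\leq t\leq1/\delta$, we have $|\Delta^{(k)}(t)|\leq C(\delta^2+\delta^3t^2)$ and $|\psi(t)|\leq C/t$.

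(iv) For $t\geq1/\delta$, we have $|\psi^{(k)}(t)|+|\psi_0^{(k)}(t)|\leq C(\delta+B(t))$ and $B(t)\leq C\delta\eps t$.
\end{lemma}

\begin{proof}
We first bound $B$. On the interval $I=\pm[j/\eps,(j+1)/\eps]$, $j\geq1$, we have $b_T(u)\leq e^{-(u-u_I)^2/36}$. If $tS\in I$, then $1+|S|\leq C(1+S^4)(1+j/(\eps t))^{-3}$. By Lemma \ref{basic}(iv),
\begin{equation}\label{Bpoint}
B(t)\leq C(t^{-1}+\delta)\sum_{j\geq1}\Big(1+\frac j{\eps t}\Big)^{-3}\leq C(t^{-1}+\delta)\min\{(\eps t)^3,\eps t\}.
\end{equation}

Let $g_0(x)=x^3e^{-x^2/2}$ and $g_1(x)=xg_0'(x)$. Conditioning on $S$ gives
\begin{equation}\label{split}
(\psi-\psi_1)^{(k)}(t)=-\tfrac{\ii}6\kappa_Tt^{-k}\E g_k(tS)+\E[S^kR_T^{(k)}(tS)].
\end{equation}
The functions $g_k$ are odd, so $\E g_k(tG)=0$, and (\ref{BE}) gives $|\E g_k(tS)|\leq C\delta\min\{t^3,1\}$. By Lemma \ref{edge}, the last term of (\ref{split}) is bounded both by $C\eps^2t^{4-k}$ and by $C\eps^2t^{-k}+CB(t)$. This proves (ii) and the first bound in (i).

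Now apply (\ref{split}) and (\ref{Bpoint}) with the pair $(G,S)$ in place of $(S,T)$, both members being in $\cS(\delta)$. The first term of (\ref{split}) vanishes, so that
\begin{equation}\label{psi1}
\psi_1(t)-\psi_0(t)=\E R_S(tG).
\end{equation}
We obtain the second bound in (i), and also $|(\psi_1-\psi_0)^{(k)}(t)|\leq C(\delta^2+\delta^3t^2)$ for $1\leq t\leq1/\delta$. In this range $B(t)\leq C\delta^3t^2$ and $\delta^2+\delta^3t^2\leq2/t$, and (iii) follows.

Finally, parts (i) and (iii) of Lemma \ref{basic} give
\[
|\psi^{(k)}(t)|\leq C\E[(1+|S|)e^{-t^2S^2/6}]+CB(t).
\]
So (iv) follows from Lemma \ref{basic}(iv) and (\ref{Bpoint}).
\end{proof}

On average, $B$ is much smaller than (\ref{Bpoint}) suggests.

\begin{lemma}\label{mean}
Let $\eps\leq\delta\leq1$ and $U=1/(\delta\eps)$. Then
\[
\int_0^\infty\frac{B(t)^2}{t^2}\dd t\leq C\delta\eps^2,\qquad\int_0^U\frac{B(t)^3}t\dd t\leq C\delta\eps,\qquad\int_{1/\delta}^U\frac{B(t)^4}{t^2}\dd t\leq C\delta^2\eps^2.
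\]
\end{lemma}

\begin{proof}
Since $S_1$ and $S_2$ are independent and $b_T(tS_1)b_T(tS_2)\leq b_\Theta(t|\bS|)$, we have
\begin{equation}\label{Bsq}
B(t)^2\leq\E\big[(1+|S_1|)(1+|S_2|)\,b_\Theta(t|\bS|);\,\bS\neq0\big].
\end{equation}
By (\ref{bint}) and Lemma \ref{cone},
\[
\int_0^\infty\frac{B(t)^2}{t^2}\dd t\leq C\int\eta_*^2\dd Q=C\int_0^\eps2y\,Q(\eta_*>y)\dd y\leq C\delta\eps^2.
\]

Next, apply Minkowski's integral inequality to (\ref{Bsq}) in the space $L^{3/2}((0,U),\mathrm dt/t)$. Using $b_\Theta^{3/2}\leq b_\Theta$, (\ref{bint}) and $\log(e+ab)\leq C(1+a)(1+b)^{1/4}$, we get
\begin{align*}
\bigg(\int_0^U\frac{B(t)^3}t\dd t\bigg)^{2/3}&\leq C\,\E\Big[(1+|S_1|)(1+|S_2|)\big(\eta_*\log(e+U|\bS|\eta_*)\big)^{2/3}\Big]\\
&\leq CU^{-2/3}\int(1+U\eta_*)^{5/6}\dd Q.
\end{align*}
The last integral is at most $C$, because $Q(U\eta_*>y)\leq C/y$. This is the second bound. The third follows from the second, since $B(t)\leq C\delta\eps t$ for $t\geq1/\delta$.
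\end{proof}

\section{Limit theorems}

By (\ref{deltaeps}) and $\beta\geq1$, parts (i) and (ii) of Theorem \ref{main} are special cases of Theorems \ref{r1}, \ref{r2} and \ref{rbig} below. In these theorems, $0<\eps\leq\delta$, $S\in\cS(\delta)$ and $T\in\cS(\eps)$. The norm $\|\cdot\|_A$ is defined in Appendix B.

\subsection{The case $r=1$}

\begin{theorem}\label{r1}
We have
\[
\dK(W_1,Z_1)\leq C\delta\qquad\text{and}\qquad\dW(W_1,Z_1)\leq C(\delta^2+\delta^{1/2}\eps).
\]
If $h'$ and $h''$ are bounded, then $|\E h(W_1)-\E h(Z_1)|\leq C\delta^2(\|h'\|+\|h''\|)$.
\end{theorem}

\begin{proof}
The bounds are trivial for $\delta>1$, so let $\delta\leq1$. Conditioning on one factor at a time gives $\dK(ST,G'G)\leq\dK(T,G)+\dK(S,G')\leq C\delta$.

For the Wasserstein distance, let $g(t)=(\psi(t)-\psi_1(t))/t$. By Lemma \ref{point}, $|g|+|g'|$ is at most $C\delta\eps$ on $[0,1]$ and at most $C(\delta\eps+B(t))/t$ on $[1,\infty)$. Thus (\ref{WA}), (\ref{CB}) and Lemma \ref{mean} give
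\[
\dW(ST,SG)=\|g\|_A\leq C(\delta\eps+\delta^{1/2}\eps)\leq C\delta^{1/2}\eps.
\]
Now let $\zeta(t)=\phi(1/t)/(t|t|)$. Both $\zeta$ and $\zeta'$ are square integrable, so $\|\zeta\|_A<\infty$. By (\ref{psi1}),
\[
\frac{\psi_1(t)-\psi_0(t)}t=\int_\R\frac{R_S(u)}{u^2}\,\zeta\Big(\frac t{|u|}\Big)\dd u.
\]
The norm $\|\cdot\|_A$ is invariant under dilations. Hence, by Lemma \ref{edge} and (\ref{bint}),
\[
\dW(SG,G'G)\leq\|\zeta\|_A\int_\R\frac{|R_S(u)|}{u^2}\dd u\leq C(\delta^2+\eta(S)^2)\leq C\delta^2.
\]

For the last assertion, let $F$ be the difference of the distribution functions of $W_1$ and $Z_1$. Let $q$ be the convolution of $F$ with $e^{-x}\mathbf 1(x>0)$, so that $q+q'=F$. Then
\[
\E h(W_1)-\E h(Z_1)=-\int h'F=\int(h''-h')q,\qquad\hat q(t)=\frac{\ii\Delta(t)}{t(1-\ii t)}.
\]
By (\ref{CB}) and Lemmas \ref{point} and \ref{mean},
\[
\|q\|_1^2\leq C\bigg(\delta^4+\int_1^{1/\delta}\frac{(\delta^2+\delta^3t^2)^2}{t^4}\dd t+\delta^2\int_{1/\delta}^\infty\frac{\delta^2+B(t)^2}{t^2}\dd t\bigg)\leq C\delta^4.\qedhere
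\]
\end{proof}

\subsection{The Kolmogorov distance in the case $r=2$}

Applying the smoothing inequality directly to $\psi^2$ would lose a logarithm. We instead apply it conditionally on $\bS$, through (\ref{BEres}), so that the cut-off depends on the direction of $\bS$.

\begin{theorem}\label{r2}
We have $\dK(W_2,Z_2)\leq C\big(\delta^2+\delta\eps\log(e+1/\delta)\big)$.
\end{theorem}

\begin{proof}
We may assume that $\delta\leq1$. Let $\bG=(G_1,G_2)$ and fix $x\in\R$.

\emph{Part I: replacing $\bT$ by $\bG$.} On the event $\bS=0$, we have $\bS\cdot\bT=\bS\cdot\bG=0$. On its complement, apply (\ref{BEres}) conditionally to $\Theta\cdot\bT$, whose third moment is $\kappa_T(\Theta_1^3+\Theta_2^3)$. This gives
\[
|\Prob(W_2\leq x)-\Prob(\bS\cdot\bG\leq x)|\leq\eps|\E g(\bS)|+C(\eps^2+\E\eta_*),
\]
where
\[
g(s)=\frac{s_1^3+s_2^3}{|s|^3}\,\Phi'''\Big(\frac x{|s|}\Big),\qquad g(0)=0.
\]
With $s_2$ fixed, each of $s_1/|s|$, $s_2/|s|$ and $x/|s|$ is monotone on $s_1<0$ and on $s_1>0$. Since $\Phi'''$ has bounded variation, $g$ has total variation at most $C$ in $s_1$, uniformly in $s_2$ and $x$. The same is true with the variables exchanged. As $g$ is odd, two applications of (\ref{BE}) give $|\E g(\bS)|=|\E g(\bS)-\E g(\bG)|\leq C\delta$. Also, by Lemma \ref{cone},
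\[
\E\eta_*\leq\int_0^\eps\min\{1,C\delta\eps/y\}\dd y\leq C\delta\eps\log(e/\delta).
\]

\emph{Part II: replacing $\bS$.} The variable $\bS\cdot\bG$ is symmetric and has no atom outside the origin. So, for $x\neq0$, the inversion formula gives
\[
\Prob(\bS\cdot\bG\leq x)-\Prob(Z_2\leq x)=\frac1\pi\lim_{U\to\infty}\int_0^U\frac{\sin tx}t\big(\psi_1(t)^2-\psi_0(t)^2\big)\dd t.
\]
By Lemma \ref{point} with $T=G$, the range $[0,1/\delta]$ contributes at most
\[
C\delta^2+C\int_1^{1/\delta}\frac{\delta^2+\delta^3t^2}{t^2}\dd t\leq C\delta^2.
\]
On $[1/\delta,\infty)$, the functions $\psi_1^2$ and $\psi_0^2$ are non-negative and non-increasing, and they are at most $C\delta^2$ at $t=1/\delta$. The integrals of $t^{-1}\sin tx$ over intervals are uniformly bounded. By the second mean value theorem, this range also contributes at most $C\delta^2$. The case $x=0$ follows by right continuity.
\end{proof}

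\subsection{Extension to general $r$}

\begin{theorem}\label{rbig}
We have
\[
\dW(W_r,Z_r)\leq C\Big(\frac{\delta^2}{\sqrt r}+\delta\eps\Big)\quad(r\geq2),\qquad\dK(W_r,Z_r)\leq C\Big(\frac{\delta^2}r+\frac{\delta\eps}{\sqrt r}\Big)\quad(r\geq3).
\]
\end{theorem}

\begin{proof}
Let $r\geq2$. The classes $\cS(\eps)$ increase with $\eps$, so we may replace $\eps$ by $\max\{\eps,\delta/\sqrt r\}$. It thus suffices to assume that
\begin{equation}\label{wlog}
\delta/\sqrt r\leq\eps\leq\delta
\end{equation}
and to prove the bounds $C\delta\eps$ and $C\delta\eps/\sqrt r$, respectively. We do not assume that $\delta\leq1$. Let $\delta_0\in(0,1/4]$ be a small absolute constant, and put
\[
\tau=\frac{\delta_0}{4\delta\eps},\qquad\bar\delta=\max\{1,\delta\},\qquad\Psi=\max\{|\psi|,\psi_0\},\qquad\Delta_r=\psi^r-\psi_0^r.
\]
Writing $\Delta_r'=r\psi^{r-1}\Delta'+r\psi_0'(\psi^{r-1}-\psi_0^{r-1})$ and using $|\psi_0'|\leq\min\{t,1\}\psi_0$, we have
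\begin{equation}\label{Dr}
|\Delta_r|\leq r\Psi^{r-1}|\Delta|,\qquad|\Delta_r'|\leq r\Psi^{r-1}\big(|\Delta'|+r\min\{t,1\}|\Delta|\big).
\end{equation}

\emph{Step 1: two bounds on $[0,\tau]$.} We claim that, for $0\leq t\leq\tau$ and $k=0,1$,
\begin{align}
|\Delta^{(k)}(t)|&\leq C\delta\eps t^{3-k}(1+\sqrt r\,t),\label{smallt}\\
\Psi(t)&\leq\exp\big(-c\min\{t^2,\bar\delta^{-2}\}\big).\label{decay}
\end{align}
If $\delta\leq1$, then (\ref{smallt}) follows from Lemma \ref{point}(i) and (\ref{wlog}). If $\delta>1$, it follows from Taylor's theorem, because $|\E(ST)^3|\leq\delta\eps$ and
\[
t\,\E(ST)^4\leq Ct(\delta^2+\delta^2\eps^2)\leq C\delta\eps(\sqrt r\,t+1).
\]

The function $\psi_0$ clearly satisfies (\ref{decay}). For $\psi$, suppose first that $t\leq1/(4\bar\delta\eps)$. On the event $|S|\leq4\bar\delta$ we have $|tS|\leq1/\eps$, and so $|f_T(tS)|\leq e^{-t^2S^2/3}$. Also $\E[S^2;|S|>4\bar\delta]\leq1/4$, since $\E S^4\leq4\bar\delta^2$. Therefore
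\[
1-|\psi(t)|\geq c\,\E[\min\{1,t^2S^2\};|S|\leq4\bar\delta]\geq c\min\{t^2,\bar\delta^{-2}\}.
\]
This covers all of $[0,\tau]$ if $\delta>\delta_0$. If $\delta\leq\delta_0$ and $1/(4\eps)<t\leq\tau$, then parts (iii) and (iv) of Lemma \ref{point} give $|\psi(t)|\leq C(t^{-1}+\delta+\delta\eps t)\leq C\delta_0$. We fix $\delta_0$ so that this is at most $1/2$, and (\ref{decay}) follows.

\emph{Step 2: the central range.} Let $I_0=[0,\tau]$ if $\delta>1$, and $I_0=[0,\min\{1,\tau\}]$ if $\delta\leq1$. In the first case $t\leq\sqrt r/\delta^2$ on $I_0$, by (\ref{wlog}). So in both cases (\ref{decay}) gives $\Psi(t)^{r-1}\leq Ce^{-c\sqrt r\,t}$ on $I_0$. By (\ref{Dr}) and (\ref{smallt}), we have on $I_0$
\begin{equation}\label{central}
\frac{|\Delta_r|}t\leq C\delta\eps\,e^{-c\sqrt r\,t},\qquad\frac{|\Delta_r'|}t+\frac{|\Delta_r|}{t^2}\leq C\delta\eps\sqrt r\,e^{-c\sqrt r\,t}.
\end{equation}
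The remaining range $I_1=[0,\tau]\setminus I_0$ is empty unless $\delta\leq1$. In that case $t>1$ and $\Psi\leq e^{-c}$ on $I_1$.

\emph{Step 3: the Kolmogorov distance.} Let $r\geq3$. By (\ref{Dr}) and Lemmas \ref{point} and \ref{mean},
\begin{align*}
\int_{I_1}\frac{|\Delta_r|}t\dd t&\leq Cre^{-cr}\bigg(\int_1^{1/\delta}\frac{\delta^2+\delta^3t^2}{t^3}\dd t+\int_{1/\delta}^{1/(\delta\eps)}\frac{\delta^3+B(t)^3}t\dd t\bigg)\\
&\leq Cre^{-cr}\big(\delta^2+\delta^3\log(1/\eps)+\delta\eps\big)\leq Cr^2e^{-cr}\delta\eps.
\end{align*}
In the last step we used $\delta\log(1/\eps)\leq\delta/\eps\leq\sqrt r$. By (\ref{central}), the integral over $I_0$ is at most $C\delta\eps/\sqrt r$. The smoothing inequality (\ref{smooth}) and (\ref{dens}) now give $\dK(W_r,Z_r)\leq C\delta\eps/\sqrt r$.

\emph{Step 4: the Wasserstein distance.} Let $r\geq2$. Let $V$ be an independent random variable with the density $J$ and characteristic function $\chi$ of Appendix B. Adding $V/\tau$ to $W_r$ and to $Z_r$ changes their Wasserstein distance by at most $C/\tau\leq C\delta\eps$. By (\ref{WA}) and (\ref{CB}),
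\[
\dW(W_r,Z_r)\leq C\big(\delta\eps+r^{1/4}\|g\|_2+r^{-1/4}\|g'\|_2\big),\qquad g(t)=\chi(t/\tau)\frac{\Delta_r(t)}t.
\]
The function $g$ vanishes outside $[-\tau,\tau]$, and for $0<t\leq\tau$ we have $|g|\leq|\Delta_r|/t$ and $|g'|\leq|\Delta_r'|/t+C|\Delta_r|/t^2$. By (\ref{central}), $I_0$ contributes at most $C\delta\eps r^{-1/4}$ to $\|g\|_2$ and at most $C\delta\eps r^{1/4}$ to $\|g'\|_2$. On $I_1$, (\ref{Dr}) gives $|g|+|g'|\leq Cr^2e^{-cr}\Psi(|\Delta|+|\Delta'|)/t$. By Lemmas \ref{point} and \ref{mean},
\begin{align*}
\int_{I_1}\frac{\Psi^2(|\Delta|+|\Delta'|)^2}{t^2}\dd t&\leq C\int_1^{1/\delta}\frac{(\delta^2+\delta^3t^2)^2}{t^4}\dd t+C\int_{1/\delta}^{1/(\delta\eps)}\frac{\delta^4+B(t)^4}{t^2}\dd t\\
&\leq C\delta^4\leq Cr\delta^2\eps^2.
\end{align*}
The factor $e^{-cr}$ absorbs all powers of $r$, and so $\dW(W_r,Z_r)\leq C\delta\eps$.
\end{proof}

\subsection{Optimality of the rates}

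We now prove part (iii) of Theorem \ref{main}, by bounding the distances below by each term of $\mathcal K_{m,n,r}$ and $\mathcal W_{m,n,r}$ separately. All terms but one arise for Rademacher variables.

\begin{theorem}\label{rad}
Let $m\leq n$ be even, and let $X$ and $Y$ be uniform on $\{-1,1\}$. Then, for all $r\geq1$,
\[
\dK(W_r,Z_r)\geq c\,\mathcal K_{m,n,r},\qquad\dW(W_r,Z_r)\geq c\Big(\frac1{m\sqrt r}+\frac1{\sqrt{mn}}\Big).
\]
\end{theorem}

The same bounds follow for all $m\leq n$ if $X$ and $Y$ are taken to be normalised sums of two Rademacher variables, for which $\beta=2$.

\begin{proof}
\emph{Lattice terms.} Write $S_k=2a_k/\sqrt m$ and $T_k=2b_k/\sqrt n$, where $a_k,b_k\in\Z$. Then $W_r$ takes values in $4(mn)^{-1/2}\Z$. At $t=\pi\sqrt{mn}/2$ we have $\psi(t)=1$ and $\psi_0(t)\leq2^{-1/2}$. The test function $t^{-1}\cos tx$ therefore gives $\dW\geq c/\sqrt{mn}$.

Since $Z_r$ has no atoms, $\dK$ is at least half of any atom of $W_r$. By Chebyshev's inequality, $\Prob(|W_r|\leq2\sqrt r)\geq3/4$. So $W_r$ has an atom of size at least $c/\sqrt{rmn}$.

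By Stirling's formula, $\Prob(a_k=j)\geq c/\sqrt m$ for integers $|j|\leq\sqrt m/2$, and similarly for $b_k$. Hence $\Prob(W_1=0)\geq c/\sqrt m$ and $\Prob(W_2=0)\geq c/m$. Moreover, $W_2=0$ whenever
\[
(a_1,a_2)=l(p,q),\qquad(b_1,b_2)=l'(q,-p).
\]
Take coprime integers $1\leq p\leq q\leq\sqrt m/2$, and integers $1\leq l\leq\sqrt m/(2q)$ and $1\leq l'\leq\sqrt n/(2q)$. These choices give distinct points, each with probability at least $c/(mn)$. With $\varphi$ denoting Euler's function, we obtain for $m\geq4$
\[
\Prob(W_2=0)\geq\frac c{\sqrt{mn}}\sum_{q\leq\sqrt m/2}\frac{\varphi(q)}{q^2}\geq\frac{c\log(em)}{\sqrt{mn}}.
\]
For $m=2$, this term is at most $C/m$.

\emph{Fourth moment terms.} Let $\mu_k=\E G^{2k}$. Expanding $\E S^{2k}$ and comparing with the normal case gives $\E S^{2k}\leq\mu_k$. Keeping only the terms in which $k$ distinct indices each occur twice gives $\E S^{2k}\geq\mu_k(1-k^2/m)$. The same holds for $T$. Since $\mu_k^2\leq(2k)!$, we have
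\[
0\leq\E Z_1^{2k}-\E W_1^{2k}\leq2k^2(2k)!/m.
\]
Also $\E Z_1^4-\E W_1^4=9-(3-2/m)(3-2/n)\geq6/m$. Comparing power series, there is an absolute constant $t_0\in(0,1)$ such that $\psi_0(t)-\psi(t)\geq t^4/(8m)$ for $|t|\leq t_0$. As $\psi(t)\geq1-t^2/2$, it follows that
\[
\psi_0(t)^r-\psi(t)^r\geq\frac{rt^4}{16m},\qquad|t|\leq t_0/\sqrt r.
\]
The test function $t^{-1}\cos tx$, with $t=t_0/\sqrt r$, gives $\dW\geq c/(m\sqrt r)$. Finally, let $h(x)=J(t_0x/\sqrt r)$. This function has total variation at most $C$, and
\[
\E h(Z_r)-\E h(W_r)=\frac1{2\pi}\int_{-1}^1\chi(t)\,(\psi_0^r-\psi^r)(t_0t/\sqrt r)\dd t\geq\frac c{rm}.
\]
Hence $\dK\geq c/(rm)$.
\end{proof}

With $r=1$ and $h(x)=\cos t_0x$, the proof also shows that the rate in Theorem \ref{main}(ii) is optimal. For the remaining term we average over shifts of the two lattices.

\begin{theorem}\label{divisor}
For all $m\leq n$ there are laws of $X$ and $Y$ with $\beta\leq2$ such that $\dW(W_1,Z_1)\geq c\,m^{-1/4}n^{-1/2}$.
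\end{theorem}

\begin{proof}
By Theorem \ref{rad}, we may assume that $m^{-1/4}n^{-1/2}\geq A/m$, where $A$ is a large absolute constant. Then $m\geq A^4$ and $n\leq m^{3/2}$. Put
\[
M=\sqrt m/2,\qquad N=\sqrt n/2,\qquad K=\lceil N/M\rceil\leq C\sqrt M,\qquad\be(x)=e^{2\pi\ii x}.
\]

\emph{Step 1: reduction to discrete Gaussian measures.} Given $\alpha\in[0,1)$, choose $p\in[\frac12,\frac12+\frac1m)$ with $-mp\equiv\alpha\pmod1$. Let $X$ be a standardised Bernoulli$(p)$ variable, so that $\E X^4\leq2$. Then $S=(1+O(m^{-2}))S^*$, where $S^*=(\mathrm{Bin}(m,p)-mp)/M$ takes values in $(\Z+\alpha)/M$. For points $s$ of this lattice with $|s|\leq m^{1/8}$, Stirling's formula gives
\[
\Prob(S^*=s)=M^{-1}\phi(s)\big(1+O((1+s^4)/m)\big).
\]
Let $\mu_{M,\alpha}$ be the measure with mass $M^{-1}\phi(s)$ at each $s\in(\Z+\alpha)/M$. Using Hoeffding's inequality for the tails, we see that the law of $S^*$ is within $C/m$ of $\mu_{M,\alpha}$ in total variation. Choose $Y$ in the same way, using $n$ and $\alpha'\in[0,1)$. Define
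\[
\mathcal E(x,\alpha,\alpha')=(\mu_{M,\alpha}\otimes\mu_{N,\alpha'})\{(s,t):st>x\}-\Prob(Z_1>x).
\]
Below, norms are taken over $x\in[1,2]$ and $\alpha,\alpha'\in[0,1)$. We have
\[
\sup_{\alpha,\alpha'}\dW(W_1,Z_1)\geq\|\mathcal E\|_1-C/m.
\]
Since $A$ is large, it suffices to prove that $\|\mathcal E\|_1\geq c\sqrt K\,N^{-3/2}$, which is at least $c\,m^{-1/4}n^{-1/2}$.

\emph{Step 2: Fourier coefficients.} For $K<k<3K$, let $\gamma=kM/N\in[1,6]$. Unfolding the sums over the lattices gives
\begin{align*}
c_k(x)&:=\int_0^1\!\!\int_0^1\mathcal E(x,\alpha,\alpha')\be(k\alpha+\alpha')\dd\alpha\dd\alpha'=\iint_{st>x}\phi(s)\phi(t)\be(kMs+Nt)\dd s\dd t\\
&\phantom{:}=2\operatorname{Re}\bigg\{\frac{\ii}{2\pi N}\int_0^\infty\phi(s)\phi(x/s)\,\be\big(N(\gamma s+x/s)\big)\dd s\bigg\}+O(N^{-2}),
\end{align*}
where we integrated by parts twice in $t$. The phase has the single critical point $s_0=\sqrt{x/\gamma}$. The amplitude and its derivatives vanish rapidly at $0$ and $\infty$, so the region away from $s_0$ contributes $O(N^{-1})$ to the last integral. By (\ref{stat}),
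\[
c_k(x)=N^{-3/2}a(\gamma,x)\cos\big(\lambda_k\sqrt x+3\pi/4\big)+O(N^{-2}),\qquad\lambda_k=4\pi\sqrt{kMN},
\]
uniformly in $k$ and $x$. Here $a(\gamma,x)=\pi^{-1}\phi(s_0)\phi(x/s_0)(s_0^3/(2x))^{1/2}$ is smooth and positive on $[1,6]\times[1,2]$.

Let $w_k=(1-|k-2K|/K)_+$. The polynomial $\sum_kw_k\be(k\alpha)$ is a modulated Fej\'er kernel, with $L^1$ norm one. So, using Parseval's identity for the error terms,
\begin{equation}\label{proj}
\|\mathcal E\|_1\geq\Big\|\sum_kw_kc_k(x)\be(-k\alpha)\Big\|_1\geq N^{-3/2}\|P\|_1-C\sqrt K\,N^{-2},
\end{equation}
where
\[
P(x,\alpha)=\sum_kw_k\,a(kM/N,x)\cos\big(\lambda_k\sqrt x+3\pi/4\big)\be(-k\alpha).
\]

\emph{Step 3: moments of $P$.} Since the $\lambda_k$ are large, Parseval's identity gives $\|P\|_2^2\geq cK$. To bound $\|P\|_4$, it suffices to treat the two sums $P_\pm$ in which the cosine is replaced by $e^{\pm\ii\lambda_k\sqrt x}$.

Expand $\|P_\pm\|_4^4$ and integrate in $\alpha$. Only quadruples of the form $(k,k+u+v,k+u,k+v)$ remain. Each contributes the integral over $[1,2]$ of $e^{\pm\ii\Lambda\sqrt x}$ against a function with $C^1$ norm at most $C$, where
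\[
|\Lambda|=|\lambda_k+\lambda_{k+u+v}-\lambda_{k+u}-\lambda_{k+v}|\geq c\sqrt{MN}\,K^{-3/2}|uv|\geq c\,M|uv|/K.
\]
There are at most $CK^2$ quadruples with $uv=0$. Each of the others contributes at most $C/|\Lambda|$, by an integration by parts. As $K\leq C\sqrt M$, we get
\[
\|P\|_4^4\leq CK^2+CK^2M^{-1}\log^2(2K)\leq CK^2.
\]
H\"older's inequality now gives $\|P\|_1\geq\|P\|_2^3/\|P\|_4^2\geq c\sqrt K$. Since $N$ is large, (\ref{proj}) completes the proof.
\end{proof}

Theorems \ref{rad} and \ref{divisor} together prove part (iii) of Theorem \ref{main}.

\begin{remark}\emph{The fourth moment condition cannot be dropped. Let $Y$ be normal and let $X$ be symmetric with $\E X^4=\infty$. Then $f_X(v)=1-v^2/2+\rho(v)$, where $\rho\geq0$ and, by Fatou's lemma, $\rho(v)/v^4\to\infty$ as $v\to0$. For $|u|\leq\sqrt m$,
\[
f_S(u)-e^{-u^2/2}\geq m\rho(u/\sqrt m)\big(1-u^2/(2m)\big)^{m-1}-u^4/m.
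\]
Integrating against $\phi(u)$ and using Fatou's lemma again gives $m(\psi(1)-\psi_0(1))\to\infty$. So, for each fixed $r$, the error is not $O(m^{-1})$ even for the test function $h(x)=\cos x$.}
\end{remark}

\subsection{Application: binary sequence comparison}

Consider two independent uniform binary sequences of lengths $m\leq n$. Let $D_2$ be the number of pairs of positions, one in each sequence, that carry the same letter. As observed in Section 4.3 of \cite{gaunt vg}, the standardised statistic $(2D_2-mn)/\sqrt{mn}$ is $W_1$ with Rademacher summands. Summing this statistic over $r$ independent pairs of sequences gives $W_r$. Theorems \ref{main} and \ref{rad} therefore yield the following.

\begin{corollary}
For a single pair of sequences,
\[
\dW\bigg(\frac{2D_2-mn}{\sqrt{mn}},Z_1\bigg)\leq C\bigg(\frac1m+\frac1{m^{1/4}n^{1/2}}\bigg).
\]
For $r$ independent pairs of sequences with even lengths, the Kolmogorov distance from $Z_r$ is of exact order $\mathcal K_{m,n,r}$. If $r\geq2$, the Wasserstein distance is of exact order $\mathcal W_{m,n,r}$.
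\end{corollary}

For a single pair of equal length, this improves the Wasserstein rate $n^{-1/2}$ of \cite{gaunt I} to $n^{-3/4}$. Larger alphabets and longer words lead to dependence between the sums in (\ref{Wr}), and are not covered by our theorems.

\appendix

\section{Proofs from the text}

We write $f_j=f_{\xi_j}$ and $\sigma_j^2=\E\xi_j^2$.

\subsection{Proof of Lemma \ref{basic}}

(i) Let $\tilde\xi_j$ be the difference of two independent copies of $\xi_j$. Then
\[
D(u)^2=\sum_j\E(1-\cos u\tilde\xi_j)=\frac12\sum_j\E|e^{\ii u\tilde\xi_j}-1|^2,
\]
and subadditivity follows from Minkowski's inequality. We have $\E\tilde\xi_j^2=2\sigma_j^2$ and $\E\tilde\xi_j^4\leq8\E\xi_j^4$. So the inequalities $x^2/2-x^4/24\leq1-\cos x\leq x^2/2$ give $u^2-\delta^2u^4/3\leq D(u)^2\leq u^2$.

(ii) Let $u_I$ minimise $D$ on $I$. For $u\in I$, part (i) gives $\sqrt{2/3}\,|u-u_I|\leq D(u-u_I)\leq2D(u)$.

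(iii) We have $|f_j|\leq\exp(-(1-|f_j|^2)/2)$. This gives the first bound. It also shows that the product of all but at most four of the $|f_j|$ is at most $e^2e^{-D^2/2}$. By the Cauchy--Schwarz inequality,
\[
|f_j'(u)|=|\E[\xi_j(e^{\ii u\xi_j}-f_j(u))]|\leq\sigma_j(1-|f_j(u)|^2)^{1/2},
\]
and so $\sum_j|f_j'|\leq D$. If $\delta\leq1$, then $\sum_j|f_j^{(l)}|\leq1$ for $l=2,3,4$. Leibniz's rule now gives $|f_S^{(k)}|\leq C(1+D)^4e^{-D^2/2}\leq Ce^{-D^2/4}$.

(iv) The measure $(1+s^4)\Prob(S\in\mathrm ds)$ has Fourier transform $f_S+f_S^{(4)}$. By (ii) and (iii), the integral of its modulus over $[-t,t]$ is at most $C(1+t\delta)$. By (\ref{conc}), every interval of length $2/t$ has measure at most $C(t^{-1}+\delta)$. Summing over a partition of $\R$ into such intervals gives the result. \hfill$\square$

\subsection{Proof of Lemma \ref{edge}}

Suppose first that $|u|\leq\delta^{-1/2}$. Since $\sigma_j^2\leq\delta$, we have $|f_j(u)-1|\leq1/2$. The fourth derivative of $\log f_j$ is therefore bounded by $C\E\xi_j^4$ in this range. By Taylor's theorem, $f_S(u)=e^{-u^2/2+z(u)}$, where
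\[
z(u)=\tfrac16\kappa_S(\ii u)^3+\rho(u),\qquad|\rho^{(k)}(u)|\leq C\delta^2|u|^{4-k}.
\]
In particular, $\operatorname{Re}z\leq C$ and $|z^{(k)}(u)|\leq C\delta|u|^{3-k}(1+|u|)$. Now $R_S=e^{-u^2/2}(e^z-1-z+\rho)$, with $|e^z-1-z|\leq C|z|^2$ and $|e^z-1|\leq C|z|$. Hence
\[
|R_S^{(k)}(u)|\leq C\delta^2|u|^{4-k}(1+|u|)^6e^{-u^2/2},
\]
which suffices.

For all $u$, Lemma \ref{basic}(iii) and $D_S(u)\leq|u|$ give $|R_S^{(k)}(u)|\leq Ce^{-D_S(u)^2/4}$. For $|u|>1/\delta$, this is $Cb_S(u)$. For $\delta^{-1/2}<|u|\leq1/\delta$, it is at most $Ce^{-u^2/6}\leq C\delta^2|u|^{4-k}e^{-u^2/8}$, because $\delta^2u^4\geq1$. The second inequality of the lemma holds because $\delta^2|u|^{4-k}\geq1$ when $|u|>1/\delta$. \hfill$\square$

\section{Standard inequalities}

We write $\hat\nu(t)=\int e^{\ii tx}\nu(\mathrm dx)$, and similarly for functions. The Berry--Esseen theorem and inequalities (\ref{smooth}) and (\ref{conc}) can be found in Petrov \cite{petrov}, Chapters III and V.

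\subsection{Normal approximation}

If $S\in\cS(\delta)$, then $\dK(S,G)\leq C\delta$ by the Berry--Esseen theorem. Together with Lindeberg's replacement argument, this gives
\begin{equation}\label{BE}
|\E g(S)-\E g(G)|\leq C\delta\,\mathrm{TV}(g),\qquad|\E g(S)-\E g(G)|\leq C\delta\|g'''\|,
\end{equation}
whenever the right-hand sides are finite. Here $\mathrm{TV}(g)$ is the total variation of $g$.

\subsection{Esseen's inequalities}

Let $F$ be a distribution function. Let $F_0$ be differentiable and of bounded variation, with the same limits as $F$ at $\pm\infty$. If $f$ and $f_0$ are their Fourier--Stieltjes transforms, then for $\tau>0$
\begin{equation}\label{smooth}
\|F-F_0\|\leq C\int_0^\tau\frac{|f(t)-f_0(t)|}t\dd t+\frac{C\|F_0'\|}\tau.
\end{equation}
If $\nu$ is a finite positive measure on $\R$ and $\ell>0$, then
\begin{equation}\label{conc}
\sup_x\nu([x-\ell,x+\ell])\leq C\ell\int_{-1/\ell}^{1/\ell}|\hat\nu(t)|\dd t.
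\end{equation}

\subsection{The Wasserstein distance}

For $g=\hat q$ with $q\in L^1(\R)$, let $\|g\|_A=\|q\|_1$. The Wasserstein distance is the $L^1$ distance between distribution functions, so
\begin{equation}\label{WA}
\dW(U,V)=\|(f_U(t)-f_V(t))/t\|_A.
\end{equation}
The Cauchy--Schwarz inequality and Plancherel's theorem give the Carlson--Beurling inequality: for all $L>0$,
\begin{equation}\label{CB}
\|g\|_A\leq C\big(L^{1/2}\|g\|_2+L^{-1/2}\|g'\|_2\big).
\end{equation}
We denote by $J$ the probability density proportional to $(x^{-1}\sin(x/4))^4$. It has bounded variation and a finite first moment. Its characteristic function $\chi$ is non-negative, continuously differentiable and supported in $[-1,1]$.

\subsection{Stationary phase}

Let $a$ be smooth with compact support. Let $p$ be smooth and real, with a single critical point $s_0$ in the support of $a$, at which $p''(s_0)>0$. Then, as $N\to\infty$,
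\begin{equation}\label{stat}
\int a(s)e^{2\pi\ii Np(s)}\dd s=\frac{a(s_0)}{\sqrt{Np''(s_0)}}\,e^{2\pi\ii Np(s_0)+\pi\ii/4}+O(N^{-1}).
\end{equation}
The estimate is uniform when $a$ and $p$ depend smoothly on parameters in a compact set (H\"ormander \cite{hormander}, Section 7.7).

\begin{thebibliography}{99}

\bibitem{bg96} Bentkus, V. and G\"otze, F. Optimal rates of convergence in the CLT for quadratic forms. \emph{Ann. Probab.} \textbf{24} (1996), 466--490.

\bibitem{bg97} Bentkus, V. and G\"otze, F. Uniform rates of convergence in the CLT for quadratic forms in multidimensional spaces. \emph{Probab. Theory Related Fields} \textbf{109} (1997), 367--416.

\bibitem{dgv} D\"obler, C., Gaunt, R. E. and Vollmer, S. J. An iterative technique for bounding derivatives of solutions of Stein equations. \emph{Electron. J. Probab.} \textbf{22} (2017), no. 96.

\bibitem{esseen} Esseen, C.-G. Fourier analysis of distribution functions. \emph{Acta Math.} \textbf{77} (1945), 1--125.

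\bibitem{gaunt vg} Gaunt, R. E. Variance-Gamma approximation via Stein's method. \emph{Electron. J. Probab.} \textbf{19} (2014), no. 38. arXiv:1309.4422.

\bibitem{gaunt normal} Gaunt, R. E. Stein's method for functions of multivariate normal random variables. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{56} (2020). arXiv:1507.08688.

\bibitem{gaunt I} Gaunt, R. E. Wasserstein and Kolmogorov error bounds for variance-gamma approximation via Stein's method I. \emph{J. Theoret. Probab.} \textbf{33} (2020). arXiv:1711.07379.

\bibitem{gaunt factors} Gaunt, R. E. Stein factors for variance-gamma approximation in the Wasserstein and Kolmogorov distances. arXiv:2008.06088.

\bibitem{gs} Gaunt, R. E. and Sutcliffe, H. Improved bounds in Stein's method for functions of multivariate normal random vectors. arXiv:2209.09495.

\bibitem{gz} G\"otze, F. and Zaitsev, A. Yu. Explicit rates of approximation in the CLT for quadratic forms. \emph{Ann. Probab.} \textbf{42} (2014), 354--397.

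\bibitem{halasz} Hal\'asz, G. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} \textbf{8} (1977), 197--211.

\bibitem{hormander} H\"ormander, L. \emph{The Analysis of Linear Partial Differential Operators I.} Second edition. Springer, 1990.

\bibitem{ks} Klartag, B. and Sodin, S. Variations on the Berry--Esseen theorem. \emph{Theory Probab. Appl.} \textbf{56} (2012). arXiv:1002.3970.

\bibitem{nssu} Naumov, A., Samsonov, S., Spokoiny, V. and Ulyanov, V. Effective-dimension bounds in the central limit theorem for centered Euclidean balls. arXiv:2610.12722, 2026.

\bibitem{petrov} Petrov, V. V. \emph{Sums of Independent Random Variables.} Springer, 1975.

\bibitem{rv} Rudelson, M. and Vershynin, R. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} \textbf{218} (2008), 600--633.

\bibitem{tsang} Tsang, K.-M. Higher-power moments of $\Delta(x)$, $E(t)$ and $P(x)$. \emph{Proc. London Math. Soc.} \textbf{65} (1992), 65--84.

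\end{thebibliography}

\end{document}
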